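\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cd}{\mathcal{C}^{\downarrow}}
\newcommand{\Cu}{\mathcal{C}^{\uparrow}}
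\newcommand{\Dd}{\mathcal{D}^{\downarrow}}
\newcommand{\Du}{\mathcal{D}^{\uparrow}}
\newcommand{\LC}{\mathscr{LC}(\mathsf{P})}
\newcommand{\la}{\lambda}
\newcommand{\sh}[1]{\langle #1\rangle}

\title{Koszul duality from the triangle identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the quadratic and Koszul duality theorems of
Mazorchuk, Ovsienko and Stroppel (\cite{MOS}) for an arbitrary positively
graded category. The proof rests on two facts which need no Koszul
hypothesis: the Koszul complex of a simple module has only scalar
endomorphisms, and both duality functors reflect isomorphisms. Given these
facts and one filtration argument, the triangle identities yield the
equivalence of all five conditions in the Koszul duality theorem. The
customary preparations, such as quadraticity and the exactness of the Koszul
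complex, come out as consequences.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

The subject of this paper is the adjoint pair $(\K',\K)$ of functors which
Mazorchuk, Ovsienko and Stroppel attach to a positively graded category $\bC$
and its quadratic dual $\bC^!$ (\cite[Theorem~22]{MOS}). Recall that $\bC$ is
Koszul when its simple modules can be resolved by linear complexes of
projectives. By \cite[Theorem~30]{MOS} this happens precisely when $\K$ and
$\K'$ are inverse equivalences, and it can also be detected by the values of
$\K$ on projectives, by the values of $\K'$ on injectives, or by the density
of $\K'$. Here $\bC$ may have infinitely many objects, and it need not be
quadratic or even generated in degree one. We prove both theorems in this
generality.

For Koszul rings the equivalence is due to Beilinson, Ginzburg and Soergel
(\cite[Theorem~2.12.1]{BGS}). They first show that a Koszul ring is quadratic,
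that its Koszul complex is exact, and that its opposite and its quadratic dual
are Koszul (\cite[2.3.3, 2.6.1, 2.2.1, 2.9.1]{BGS}), and then argue with
spectral sequences. The proof in \cite{MOS} quotes quadraticity from
\cite{BGS}, analyses linear parts of minimal resolutions, and treats the unit
by passing to opposite categories. The elementary proof of Bouhada, Huang, Lin
and Liu (\cite{BHLL}), which covers further support conditions as well,
replaces the spectral sequences by a theory of double complexes, but keeps the
preparations. The more general differential graded dualities (see \cite{Fl},
\cite[Section~10]{Ke} and \cite[Appendix~A]{Po}) yield an equivalence with the
quadratic dual once the Koszul complex is known to be exact.

We use none of these preparations. The proof consists of the following steps:
\begin{itemize}
\item a single filtration argument (Lemma~\ref{devissage}), which shows that
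$\K$ and $\K'$ pass to derived categories, and also that the unit and the
counit can be tested on simple modules;
\item the observation that $\K$ and $\K'$ always reflect isomorphisms
(Theorem~\ref{quadratic}\eqref{q4}), so that the unit is invertible if and
only if the counit is. This removes one half of the usual proof;
\item a splitting argument (Lemma~\ref{split}), which replaces the other half.
If a simple module $\sL$ lies in the essential image of $\K'$, then it is a
direct summand of its Koszul complex $\K'\K\sL$ in the derived category. That
complex always has endomorphism ring $\Bbbk$, so the summand is everything.
\end{itemize}

Several ingredients are borrowed. Lemma~\ref{linear} is the description of
linear complexes by Mart\'{\i}nez Villa and Saor\'{\i}n
(\cite[Theorem~2.4]{MVS}, \cite[Theorem~12]{MOS}), together with the known
absence of homotopies between such complexes (see e.g.\ \cite[2.2]{Bo}). The
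presentation of the functors as a tensor--Hom pair follows \cite{Fl,MOS}, and
reduction to simple modules is standard. A triangle identity is used in
\cite{MOS} to deduce Koszulity from density, and
\cite[Proposition~23(ii)]{MOS} amounts to saying that $\K'$ reflects
isomorphisms. What we have not found in the literature is the use of the last
two steps above to prove the duality itself. All these ingredients are
reproved below. We take for granted only the two textbook facts stated in
Subsection~\ref{s2.2}.

\subsection*{Two illustrating examples}

Let $\sA$ be either $\Bbbk[x]$ or $\Bbbk[x]/(x^3)$, with $x$ in degree one
(compare \cite[Section~1]{MOS}). In both cases the quadratic dual is
$\Bbbk[y]/(y^2)$, the module $\K\Bbbk$ is its two-dimensional injective
module, and $\K'\K\Bbbk$ is the complex
\[
0\to\sA\sh{-1}\xrightarrow{\ x\ }\sA\to 0 .
\]
An endomorphism of this complex is a pair of scalars, which have to agree, and
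there is no room for a homotopy. Thus the complex is indecomposable in the
derived category, and it either resolves $\Bbbk$ or does not have $\Bbbk$ as a
summand at all. The first alternative holds for $\Bbbk[x]$. The second holds
for $\Bbbk[x]/(x^3)$, so in that case $\Bbbk$ is not of the form $\K'\cY$.

\subsubsection*{Guide for the reader}

Sections~\ref{s2} and~\ref{s3} fix the setting, and Subsection~\ref{s4.1}
constructs the functors. The Koszul condition first appears in
Subsection~\ref{s4.2}, where the main theorem is proved. Section~\ref{s5}
recovers some of the classical preparations and is not needed for the proof.

\section{Preliminaries}\label{s2}

We work over a field $\Bbbk$ and write $V^*$ for the dual of a vector space
$V$.

\subsection{Positively graded categories and their modules}\label{s2.1}

Let $\bC$ be a small $\mathbb{Z}$-graded $\Bbbk$-linear category with identity
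morphisms $e_\la$. We encode it in the graded, possibly non-unital, algebra
$\sA=\bigoplus_{\la,\mu}\bC(\la,\mu)$, where $e_\mu\sA e_\la=\bC(\la,\mu)$.
Throughout, $\bC$ is {\em positively graded} in the sense of
\cite[Definition~1]{MOS}. This means that $\sA_n=0$ for $n<0$, that $\sA_0$
equals $\sS:=\bigoplus_\la\Bbbk e_\la$, and that all the spaces $\sA_ne_\la$
and $e_\la\sA_n$ are finite-dimensional.

A graded $\bC$-module is a graded left $\sA$-module $\sM$ with
$\sM=\bigoplus_\la e_\la\sM$. Morphisms preserve degrees. We call $\sM$ {\em
locally finite-dimensional} if every $e_\la\sM_j$ is finite-dimensional. From
now on the word {\em module} may be read either as ``graded module'' or as
``locally finite-dimensional graded module''. The proofs are valid for both
readings, and the second is the one in \cite[Theorem~30]{MOS}.

Put $\sM\sh{j}_n=\sM_{n+j}$. For each object $\la$ we have the projective
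module $\sP(\la)=\sA e_\la$, its one-dimensional top $\sL(\la)$, and the
injective module $\sI(\la)$ with $\sI(\la)_{-n}=(e_\la\sA_n)^*$. They satisfy
\begin{equation}\label{yoneda}
\Hom(\sP(\la)\sh{-j},\sM)=e_\la\sM_j,\qquad
\Hom(\sM,\sI(\la)\sh{-j})=(e_\la\sM_j)^*.
\end{equation}
In particular, $\End\sI(\la)=\Bbbk$.

\subsection{Complexes}\label{s2.2}

For a complex $\cX$ of modules, $\cX^i_j$ is the component in {\em position}
$i$ and {\em degree} $j$, and $\cX[i]^n=\cX^{n+i}$. The complexes
$\sL(\la)\sh{j}[i]$ are called {\em shifted simples}. We say that
$\sL(\la)\sh{-j}[-i]$ {\em occurs in} the cohomology $\cH\cX$ if
$e_\la(\cH^i\cX)_j\neq0$. The categories $\Cd(\bC)$ and $\Cu(\bC)$ consist of
the complexes $\cX$, respectively $\cY$, for which there is an integer $c$
such that
\begin{equation}\label{support}
\begin{aligned}
\cX^i_j\neq0\ &\Longrightarrow\ i\leq c\ \text{ and }\ i+j\geq -c,\\
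\cY^i_j\neq0\ &\Longrightarrow\ i\geq -c\ \text{ and }\ i+j\leq c.
\end{aligned}
\end{equation}
Inverting the quasi-isomorphisms in their homotopy categories gives $\Dd(\bC)$
and $\Du(\bC)$. We use the following general facts (see \cite[2.7 and
Chapter~10]{We}).
\begin{enumerate}
\item[(H1)] The total tensor product with a complex of bimodules is left
adjoint, on categories of complexes, to the total $\Hom$ from it. Both
functors preserve homotopies and commute with $[1]$ and with cones.
\item[(H2)] In the derived category, morphisms out of a bounded above complex
of projectives are homotopy classes of chain maps. So are morphisms into a
bounded below complex of injectives.
\end{enumerate}
The support conditions do not affect (H2), which depends only on the fact that
all chain maps to, respectively from, acyclic complexes are null-homotopic.
From \eqref{yoneda} and (H2) we get natural isomorphisms
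\begin{equation}\label{detect}
\begin{aligned}
\Hom_{\Dd}(\sP(\la)\sh{-j}[-i],\cX)&\cong e_\la(\cH^i\cX)_j,\\
\Hom_{\Du}(\cY,\sI(\la)\sh{-j}[-i])&\cong\big(e_\la(\cH^i\cY)_j\big)^*.
\end{aligned}
\end{equation}

\section{Linear complexes and the quadratic dual}\label{s3}

Choose a basis of each $e_\mu\sA_1e_\la$ and call its elements {\em arrows}
$\alpha:\la\to\mu$. We regard the dual basis vectors as arrows
$\alpha^*:\mu\to\la$. The {\em quadratic dual} $\bC^!$ has the same objects as
$\bC$. It is generated by the $\alpha^*$, placed in degree one, subject to the
vanishing of the elements
\[
r_\xi=\sum_{\alpha,\beta}\xi(\alpha\beta)\,\beta^*\alpha^*,
\qquad \xi\in(e_\mu\sA_2e_\la)^*,
\]
where the sum runs over all paths $\alpha\beta$ of length two from $\la$ to
$\mu$. Each object is incident to finitely many arrows, so $\bC^!$ is
positively graded. We write $\sB$ for its algebra and $\sP^!(\la)$,
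$\sL^!(\la)$, $\sI^!(\la)$ for the modules introduced in
Subsection~\ref{s2.1}.

A complex of $\bC$-modules is {\em linear} if, for each $j$, its term in
position $j$ is a direct sum of modules $\sP(\la)\sh{j}$. Such a sum is
locally finite-dimensional exactly when each multiplicity is finite. Linear
complexes and chain maps form a category $\LC$. For a $\bC^!$-module $\sN$ put
\[
\Lambda(\sN)^j=\sA\otimes_{\sS}\sN_j,\qquad
d(a\otimes y)=\sum_\alpha a\alpha\otimes\alpha^*y,
\]
where $\sA_n\otimes_{\sS}\sN_j$ is given degree $n-j$.

\begin{lemma}\label{linear}
The functor $\Lambda$ is an equivalence from the category of $\bC^!$-modules
to $\LC$. If $\sN$ vanishes in large degrees, then $\Lambda(\sN)\in\Cd(\bC)$
and $\End_{\Dd}\Lambda(\sN)\cong\End\sN$.
\end{lemma}

\begin{proof}
The terms of a linear complex can be written as $\sA\otimes_{\sS}\sN_j$ for a
graded $\sS$-module $\sN$. By restriction to degree $-j$, morphisms
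$\sA\otimes_{\sS}\sN_j\to\sA\otimes_{\sS}\sN'_{j+r}$ correspond bijectively to
$\sS$-linear maps
\[
\sN_j\to\sA_r\otimes_{\sS}\sN'_{j+r}.
\]
For $r=1$, this says that a candidate differential is of the form
$y\mapsto\sum\alpha\otimes\alpha^*y$ for unique operators $\alpha^*$ on $\sN$.
Its square sends $y$ to $\sum\alpha\beta\otimes\beta^*\alpha^*y$, and applying
$\xi\otimes\mathrm{id}$ to this gives $r_\xi y$. So the square vanishes if and
only if the operators make $\sN$ a $\bC^!$-module. For $r=0$, it says that a
candidate chain map is $\mathrm{id}\otimes f$ for a unique map $f$ of graded
$\sS$-modules. This commutes with $d$ if and only if $f$ commutes with all
$\alpha^*$. Hence $\Lambda$ is an equivalence.

For $r=-1$, it says that all homotopies are zero. If $\sN$ vanishes in large
degrees, then $\Lambda(\sN)$ is bounded above and $\Lambda(\sN)^i_j=0$ for
$i+j<0$. The last claim now follows from (H2).
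\end{proof}

\section{The duality theorems}\label{s4}

\subsection{The functors and quadratic duality}\label{s4.1}

Morphisms between the modules $\sP^!(\mu)\sh{-j}$ act on the complexes
$\Lambda(\sP^!(\mu)\sh{-j})$. These complexes therefore form a complex
$\mathbb{P}$ of bimodules, if graded modules are viewed as modules over the
category with objects $(\mu,j)$. By Lemma~\ref{linear} they are the projective
covers of the simple objects of $\LC$, so $\mathbb{P}$ is the complex of
\cite[4.2 and Appendix~A]{MOS}. The {\em quadratic duality functors} are
$\K'=\mathbb{P}\otimes-$ and $\K=\Hom^\bullet(\mathbb{P},-)$, that is,
\[
\K'\cY=\Tot\Lambda(\cY),\qquad
e_\mu(\K\cX)_j=\Hom^\bullet\big(\Lambda(\sP^!(\mu)\sh{-j}),\cX\big).
\]
Their components are
\begin{equation}\label{components}
\begin{aligned}
e_\mu(\K\cX)^i_j&=\prod_{n\geq0}
\Hom_{\sS}\big(\sB_ne_\mu,\ \cX^{\,i+j+n}_{-j-n}\big),\\
e_\mu(\K'\cY)^i_j&=\bigoplus_{n\geq0}
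e_\mu\sA_n\otimes_{\sS}\cY^{\,i+j-n}_{n-j}.
\end{aligned}
\end{equation}
Assume \eqref{support}. A non-zero factor in the first line requires $i\geq-c$
and $i+j+n\leq c$. A non-zero summand in the second requires $i\leq c$ and
$i+j-n\geq-c$. So only finitely many $n$ contribute, local
finite-dimensionality is preserved, and (H1) gives an adjoint pair
\[
\K':\Cu(\bC^!)\rightleftarrows\Cd(\bC):\K.
\]
Its unit $\eta:\mathrm{ID}\to\K\K'$ and counit
$\varepsilon:\K'\K\to\mathrm{ID}$ satisfy the {\em triangle identities}
\begin{equation}\label{triangle}
\varepsilon_{\K'\cY}\circ\K'\eta_{\cY}=\mathrm{id}_{\K'\cY},\qquad
\K\varepsilon_{\cX}\circ\eta_{\K\cX}=\mathrm{id}_{\K\cX}.
\end{equation}

To treat the two sides together, we say that an element of degree $j$ has {\em
weight} $j$ in $\Cd(\bC)$ and weight $-j$ in $\Cu(\bC^!)$. Differentials
preserve weights, and by \eqref{support} the weights of a complex are bounded
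below, namely by $-2c$.

\begin{definition}\label{admissible}\rm
Let $\F$ be an additive functor whose source and target are among $\Cd(\bC)$
and $\Cu(\bC^!)$. We call $\F$ {\em admissible} if it preserves short exact
sequences, direct sum decompositions (possibly infinite), contractibility, and,
for every $w$, the property of being concentrated in weights $>w$.
\end{definition}

The functors $\K$ and $\K'$ are admissible. Contractibility is preserved by
(H1). The other properties are read off from \eqref{components}: the category
of $\sS$-modules is semisimple, the product is finite, $\sB_ne_\mu$ is
finite-dimensional, and weight $w$ on the left involves only the weights $w-n$
on the right. Composites of admissible functors are admissible, and so is the
cone of a natural transformation between two of them. In particular, the cones
of $\eta$ and $\varepsilon$ are admissible.

\begin{lemma}\label{devissage}
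Let $\F$ be admissible and let $\cX$ be a complex in its source. If $\F$ sends
every shifted simple occurring in $\cH\cX$ to an acyclic complex, then $\F\cX$
is acyclic.
\end{lemma}

\begin{proof}
If $\cX$ has only one weight, then all morphisms of positive degree act on it
by zero, and $\cX$ is just a family of complexes of vector spaces $e_\la\cX$.
It is therefore the direct sum of a contractible complex and of shifted simples
occurring in $\cH\cX$, and the claim holds.

In general, the parts $\cX_{\leq w}$ and $\cX_{>w}$ of weights $\leq w$ and
$>w$ are, in one order or the other, a subcomplex of $\cX$ and the
corresponding quotient. By exactness and induction, the claim follows for
complexes with finitely many weights, and hence for $\cX_{\leq w}$. Since
$\F(\cX_{>w})$ vanishes in weight $w$, the complexes $\F\cX$ and
$\F(\cX_{\leq w})$ agree in that weight. As $w$ is arbitrary, $\F\cX$ is
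acyclic.
\end{proof}

The first three parts of the next statement are \cite[Theorem~22]{MOS}.

\begin{theorem}[Quadratic duality]\label{quadratic}
For every positively graded category $\bC$ the following hold.
\begin{enumerate}[(i)]
\item\label{q1} The functors $\K'$ and $\K$ preserve quasi-isomorphisms. They
are thus their own derived functors, and form an adjoint pair
$\K':\Du(\bC^!)\rightleftarrows\Dd(\bC):\K$.
\item\label{q2} There are natural isomorphisms
\[
\K(\cX\sh{j}[i])\cong(\K\cX)\sh{-j}[i+j],\qquad
\K'(\cY\sh{j}[i])\cong(\K'\cY)\sh{-j}[i+j].
\]
\item\label{q3} $\K\sL(\la)\cong\sI^!(\la)$ and $\K'\sL^!(\la)\cong\sP(\la)$
for all $\la$.
\item\label{q4} On the derived categories, $\K$ and $\K'$ reflect
isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{q1}. For an acyclic complex the hypothesis of Lemma~\ref{devissage} is
vacuous. So both functors preserve acyclicity and, since they commute with
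cones, quasi-isomorphisms. They descend to the derived categories together
with $\eta$, $\varepsilon$ and \eqref{triangle}.

\eqref{q2}. The complexes $\Lambda(\sN\sh{j})$ and $\Lambda(\sN)\sh{-j}[j]$
have the same terms, and multiplication by $(-1)^{jm}$ in position $m$ is a
natural isomorphism between them. This gives the formula for $\K'$. The one
for $\K$ follows by taking right adjoints.

\eqref{q3}. We have $\Lambda(\sL^!(\la))=\sA e_\la$. For $\cX=\sL(\la)$, only
$i=0$ and $n=-j$ contribute to \eqref{components}. So $\K\sL(\la)$ is the
module with components $(e_\la\sB_n)^*$ in degree $-n$, on which $\sB$ acts
dually to right multiplication. This is $\sI^!(\la)$.

\eqref{q4}. If $\K f$ is invertible, then $\Hom(\K'\cY,f)$ is bijective for
all $\cY$ by adjunction. By \eqref{q2} and \eqref{q3}, the objects $\K'\cY$
include all shifts of all $\sP(\la)$. So $f$ is bijective on cohomology by
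\eqref{detect}, and hence invertible. Likewise, if $\K'g$ is invertible, then
$\Hom(g,\K\cX)$ is bijective for all $\cX$. The objects $\K\cX$ include all
shifts of all $\sI^!(\la)$, so $g$ is invertible by \eqref{detect}.
\end{proof}

\subsection{The Koszul duality theorem}\label{s4.2}

From here on, morphisms and isomorphisms of complexes are taken in the derived
categories. The next two lemmas still hold for every $\bC$.

\begin{lemma}\label{test}
If $\varepsilon$ is invertible at all shifted simples, or if $\eta$ is, then
$\K$ and $\K'$ are mutually inverse equivalences.
\end{lemma}

\begin{proof}
By Lemma~\ref{devissage}, applied to its cone, the transformation in question
is invertible at every object. If it is $\varepsilon$, then $\K'\eta$ is
invertible by \eqref{triangle}. If it is $\eta$, then $\K\varepsilon$ is
invertible by \eqref{triangle}. In either case the other transformation is
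invertible by Theorem~\ref{quadratic}\eqref{q4}.
\end{proof}

\begin{lemma}\label{split}
Let $\cX\cong\K'\cY$. Suppose that $\K\cX\cong\sN\sh{j}[i]$ for a
$\bC^!$-module $\sN$ which vanishes in large degrees and has $\End\sN=\Bbbk$.
Then $\varepsilon_{\cX}$ and $\eta_{\cY}$ are invertible.
\end{lemma}

\begin{proof}
We may assume that $\cX=\K'\cY$. Put $s=\K'\eta_{\cY}$. Then
$\varepsilon_{\cX}s=\mathrm{id}_{\cX}$ by \eqref{triangle}, and $\cX\neq0$
because $\K\cX\neq0$. So $s\,\varepsilon_{\cX}$ is a non-zero idempotent
endomorphism of $\K'\K\cX$. This object is a shift of $\Lambda(\sN)$ by
Theorem~\ref{quadratic}\eqref{q2}, so its endomorphism ring is $\Bbbk$ by
Lemma~\ref{linear}. Hence $s\,\varepsilon_{\cX}=\mathrm{id}$. Thus
$\varepsilon_{\cX}$ and $\K'\eta_{\cY}$ are invertible, and so is $\eta_{\cY}$
by Theorem~\ref{quadratic}\eqref{q4}.
\end{proof}

The category $\bC$ is {\em Koszul} if every $\sL(\la)$ has a linear projective
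resolution. Such a resolution is automatically the minimal one, since its
differentials have entries in $\sA_1$. Let $\Du(\LC)$ be the derived category
of complexes over $\LC$ which corresponds to $\Du(\bC^!)$ under the
equivalence $\Lambda$. We can now prove \cite[Theorem~30]{MOS}.

\begin{theorem}[Koszul duality]\label{koszul}
For a positively graded category $\bC$, any one of the following statements
implies all the others.
\begin{enumerate}[(a)]
\item\label{ka} $\bC$ is Koszul.
\item\label{kb} $\K:\Dd(\bC)\to\Du(\bC^!)$ and $\K':\Du(\bC^!)\to\Dd(\bC)$ are
mutually inverse equivalences.
\item\label{kc} $\K\sP(\la)\cong\sL^!(\la)$ for all $\la$.
\item\label{kd} $\K'\sI^!(\la)\cong\sL(\la)$ for all $\la$.
\item\label{ke} $\Tot:\Du(\LC)\to\Dd(\bC)$ is dense. Equivalently,
$\K'=\Tot\circ\Lambda$ is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem~\ref{quadratic}\eqref{q2} and \eqref{q3} without further
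mention.

$\eqref{ka}\Rightarrow\eqref{kb}$ and $\eqref{ke}\Rightarrow\eqref{kb}$. Under
either hypothesis every shifted simple $\cX$ over $\bC$ is isomorphic to some
$\K'\cY$. For \eqref{ke} this is clear. For \eqref{ka}, Lemma~\ref{linear}
writes a linear resolution of $\sL(\la)$ as $\Lambda(\sM)=\K'\sM$, with $\sM$
vanishing in positive degrees. Now $\K\cX$ is a shift of some $\sI^!(\la)$, so
$\varepsilon_{\cX}$ is invertible by Lemma~\ref{split}. Apply
Lemma~\ref{test}.

$\eqref{kc}\Rightarrow\eqref{kb}$. Let $\cY$ be a shift of $\sL^!(\la)$. Then
$\cX=\K'\cY$ is a shift of $\sP(\la)$, so $\K\cX$ is a shift of $\sL^!(\la)$.
Hence $\eta_{\cY}$ is invertible by Lemma~\ref{split}. Apply Lemma~\ref{test}.

$\eqref{kb}\Rightarrow\eqref{kc},\eqref{kd},\eqref{ke}$. We have
$\K\sP(\la)\cong\K\K'\sL^!(\la)\cong\sL^!(\la)$ and
$\K'\sI^!(\la)\cong\K'\K\sL(\la)\cong\sL(\la)$, and an equivalence is dense.

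$\eqref{kd}\Rightarrow\eqref{ka}$. The {\em Koszul complex}
$\K'\sI^!(\la)=\Lambda(\sI^!(\la))$ is linear and vanishes in positive
positions. By \eqref{kd} its cohomology is $\sL(\la)$ in position zero, so it
is a linear projective resolution of $\sL(\la)$.
\end{proof}

\section{Applications}\label{s5}

The following classical facts (see \cite[Section~2]{BGS} and
\cite[Sections~2 and~3]{BHLL}) are normally established before the duality
theorem. Here they follow from it.

\begin{corollary}
If $\bC$ is Koszul, then the Koszul complex $\Lambda(\sI^!(\la))$ resolves
$\sL(\la)$ for every $\la$, the category $\bC$ is quadratic, and
$(\bC^!)^{\mathrm{op}}$ is Koszul.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{koszul}\eqref{kd}. Let $R$ be the kernel of
the multiplication $\sA_1\otimes_{\sS}\sA_1\to\sA_2$. By the definition of
$\bC^!$ we have $(e_\la\sB_1)^*=\sA_1e_\la$ and $(e_\la\sB_2)^*=Re_\la$. So in
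degree $n\geq2$ the direct sum of all the Koszul complexes ends with the exact
sequence
\[
\sA_{n-2}\otimes_{\sS}R\to\sA_{n-1}\otimes_{\sS}\sA_1\to\sA_n\to0,
\]
whose maps are induced by multiplication. By induction on $n$, the algebra
$\sA$ is the tensor algebra of $\sA_1$ over $\sS$ modulo the ideal generated
by $R$.

By \eqref{components}, the term of $\K\sP(\la)$ in position $i$ is
$\bigoplus_\nu\sI^!(\nu)\sh{i}\otimes_{\Bbbk}e_\nu\sA_ie_\la$, where the second
factor is a multiplicity space. By Theorem~\ref{koszul}\eqref{kc} this complex
is a coresolution of $\sL^!(\la)$. Its graded dual is a linear projective
resolution of the corresponding simple $(\bC^!)^{\mathrm{op}}$-module.
\end{proof}

\begin{thebibliography}{BHLL}

\bibitem[BGS]{BGS}
A.~Beilinson, V.~Ginzburg, W.~Soergel, {\em Koszul duality patterns in
representation theory}, J. Amer. Math. Soc. {\bf 9} (1996), no.~2, 473--527.

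\bibitem[Bo]{Bo}
A.~M.~Bouhada, {\em Koszul duality for finite-dimensional Koszul algebras},
arXiv:2609.06768.

\bibitem[BHLL]{BHLL}
A.~Bouhada, M.~Huang, Z.~Lin, S.~Liu, {\em A representation theoretic
perspective of Koszul theory}, arXiv:2411.15449.

\bibitem[Fl]{Fl}
G.~Fl{\o}ystad, {\em Koszul duality and equivalences of categories}, Trans.
Amer. Math. Soc. {\bf 358} (2006), 2373--2398; arXiv:math/0012264.

\bibitem[Ke]{Ke}
B.~Keller, {\em Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 27} (1994), no.~1, 63--102.

\bibitem[MVS]{MVS}
R.~Mart\'{\i}nez Villa, M.~Saor\'{\i}n, {\em Koszul equivalences and
dualities}, Pacific J. Math. {\bf 214} (2004), no.~2, 359--378.

\bibitem[MOS]{MOS}
V.~Mazorchuk, S.~Ovsienko, C.~Stroppel, {\em Quadratic duals, Koszul dual
functors, and applications}, Trans. Amer. Math. Soc. {\bf 361} (2009),
1129--1172; arXiv:math/0603475.

\bibitem[Po]{Po}
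L.~Positselski, {\em Two kinds of derived categories, Koszul duality, and
comodule-contramodule correspondence}, Mem. Amer. Math. Soc. {\bf 212} (2011),
no.~996; arXiv:0905.2621.

\bibitem[We]{We}
C.~Weibel, {\em An introduction to homological algebra}, Cambridge Studies in
Advanced Mathematics {\bf 38}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
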